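\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOp}{\mathsf{FO}^+}
\newcommand{\ngFOW}{\mathsf{ngFOW}^+}
\newcommand{\At}{\mathsf{At}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\w}{\mathtt{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cov}{cov}
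\DeclareMathOperator{\Sp}{Sp}
\renewcommand{\phi}{\varphi}

\title{A Rank-Preserving Gaifman Normal Form\\ of Nearly Optimal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every first-order formula with $k$ free variables and quantifier rank $q$ has a Gaifman normal form of radius $O((k+1)\,q^6\,2^q)$. If distance atoms are available, the quantifier rank does not increase. Earlier rank-preserving normal forms have radius $2^{\Omega(q\log q)}$, and even without control of the rank the best earlier bound we know of has order $4^q$. The theorem holds for the logic $\ngFOW$ on weighted structures of van Bergerem, Grohe, Lenz, and Schweikardt. A lower bound of $k2^q/8$ shows that it is optimal up to a factor $O(q^6)$.

As an application, we show that without distance atoms an additive logarithmic increase of the quantifier rank suffices. For first-order logic, with or without modulo counting, we also give a normal form of radius $(4k+2)^q$ that preserves the bounds on all distance atoms.
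\end{abstract}

\section{Introduction}\label{sec:intro}

By Gaifman's Theorem~\cite{Gaifman}, first-order logic can only express Boolean combinations of local formulas and of \emph{basic local sentences}
\begin{equation}\label{eq:basic}
\exists y_1\cdots\exists y_\ell\,\Big(\bigwedge_{1\le i<j\le\ell}\dist(y_i,y_j)>2r\ \wedge\bigwedge_{1\le i\le \ell}\lambda(y_i)\Big),
\end{equation}
where $\lambda$ is $r$-local. Two quantities measure the quality of such a normal form: the \emph{radius} of the neighbourhoods it inspects, and the \emph{quantifier rank} of the formulas it evaluates there.

For a sentence of quantifier rank $q$, Gaifman obtained radius $7^{q-1}$. Lifsches and Shelah~\cite{LS} lowered this to $3\cdot4^{q-1}$, and Keisler and Lotfallah~\cite{KL04} to $4^{q-1}$, which is the best bound we are aware of. On the other hand, $q$ quantifiers can define distances only up to about $2^q$. Radius of order $2^q$ is known to suffice in locality theorems that compare the exact numbers of neighbourhoods of each kind~\cite{KL05,Libkin}, but first-order sentences cannot determine these numbers.

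The quantifier rank became important through the model-checking algorithm of Grohe, Kreutzer, and Siebertz~\cite{GKS} for nowhere dense classes. They treat $\dist(x,y)\le e$ as an atom and prove a \emph{rank-preserving} locality theorem. Further theorems of this kind are due to Dreier and Toru\'nczyk~\cite{DT}, with radius $2^{\Theta(q(k+q))}$ for $k$ free variables, and to Grohe and Schweikardt~\cite{GS}. The work closest to ours is that of van Bergerem, Grohe, Lenz, and Schweikardt~\cite{BGLS}, which supersedes~\cite{GS}. It gives a rank-preserving normal form of exactly Gaifman's shape for a logic $\ngFOW$ with weights and aggregation. For $k\ge1$, its radius is
\begin{equation}\label{eq:old}
4^q\cdot\prod_{i=0}^{q-1}(k+i\omega)\cdot d .
\end{equation}
Here $d\ge1$ bounds the distance atoms of the input formula, and $\omega\ge1$ bounds the arity of its weights. Thus, preserving the rank has so far cost a superexponential radius.

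Our main result (Theorem~\ref{thm:main}) replaces \eqref{eq:old} by
\[
O\big((k+1)\cdot q^6\cdot 2^q\cdot d\big),
\]
for the same logic, the same shape of normal form, and the same quantifier ranks. In particular, the base of the exponential in Gaifman's original theorem drops from $4$ to $2$. Theorem~\ref{thm:lower} shows that radius $k2^qd/8$ is necessary. So the dependence on $k$, the dependence on $d$, and the base $2$ are all optimal. We do not know whether the factor $q^6$ can be removed, and we make no attempt to optimise the constant, which is large.

The theorem of~\cite{BGLS} has one more feature: input and output belong to the same class of formulas, with the same bounds on the distance atoms, so that it can be applied recursively. Theorem~\ref{thm:main} lacks this feature. We therefore prove a second result (Theorem~\ref{thm:closed}) that retains it. It covers weights of arity at most one, hence first-order logic with and without modulo counting, and has radius $(4k+2)^qd$. For one free variable, the case needed for model checking, this is $6^qd$ instead of $4^qq!\,d$.

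The proof of Theorem~\ref{thm:main} is a back-and-forth argument with a shrinking horizon, as in~\cite{KL04}. To find elements far from those already chosen, we use the idea of~\cite{BGLS,GS} to look for a scale at which the size of a largest scattered set is stable. In those papers, this costs a factor proportional to the number of variables at every quantifier. Our main new ingredient is a radius that \emph{depends on the type of an element}. If the realisations of a type lie at an inconvenient distance from each other, then all nearby types of lower rank are at least twice as frequent. Frequent types need no counting, so more than a doubling of the radius is needed only logarithmically often. A second argument expresses the resulting counting statements in Gaifman normal form without using additional quantifiers. Aggregation is treated by subtracting local sums from global ones, as in~\cite{BGLS,BS,KS}.

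Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:logic} recalls the logic $\ngFOW$. Sections~\ref{sec:main} and~\ref{sec:closed} establish the two normal forms. Section~\ref{sec:outlook} turns to first-order logic without distance atoms and to open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms have base $2$. Signatures are finite and relational, and structures are finite. Distances refer to the Gaifman graph, and $N_r(\bar a)$ is the set of elements at distance at most $r$ from some entry of $\bar a$. It is empty if $\bar a$ is empty.

A set is \emph{$s$-scattered} if any two of its elements have distance greater than $s$. The \emph{scattering number} $\nu_s(X)$ is the largest size of an $s$-scattered subset of $X$. It is non-increasing in $s$, and it is additive over sets at distance greater than $s$ from each other. Every element of $X$ is within distance $s$ of a maximal $s$-scattered subset of $X$.

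The logic $\FOp$ is first-order logic $\FO$ with \emph{distance atoms} $\dist(x,y)\le e$ for $e\in\NN$. We write $\qr(\phi)$ for the quantifier rank of $\phi$ and $\md(\phi)$ for the largest bound $e$ occurring in it. A formula $\phi(\bar x)$ is \emph{$r$-local} if its truth value at $\bar a$ is always the same in a structure and in the substructure induced on $N_r(\bar a)$. Atoms without variables also count as local.

A formula is in \emph{Gaifman normal form} if it is a Boolean combination of local formulas and sentences~\eqref{eq:basic} with $r$-local $\lambda$. Its \emph{outer quantifier rank} is the largest rank of the local formulas. Its \emph{inner quantifier rank} is the largest rank of the formulas $\lambda$, and its \emph{width} is the largest $\ell$. It has \emph{radius at most $\rho$} if all local formulas and all $\lambda$ are $\rho$-local, and $2r\le\rho$ in all sentences~\eqref{eq:basic}.

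\section{Rank-Preserving Normal Forms Need Radius \texorpdfstring{$\Omega(k2^q)$}{Omega(k 2\^{}q)}}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $q,k,d\ge1$ there is an $\FOp$ formula $\phi(x_1,\dots,x_k)$ with $\qr(\phi)=q$ and $\md(\phi)\le d$ that has the following property. If $\phi$ is equivalent to a Boolean combination of sentences and $r$-local $\FOp$ formulas, then $r\ge2^{q-1}d$. If these local formulas have quantifier rank at most $q$, then $r\ge k2^qd/8$.
\end{theorem}

\begin{proof}
Let $m=2^{q-1}d$. We use binary symbols $E,F$ and a unary symbol $P$. Repeated halving gives a formula $\delta(x,y)$ of rank $q-1$ that expresses $\dist(x,y)\le m$ with atoms of bound $d$. Let $X(y)$, also of rank $q-1$, state that $y$ is in $P$ and is $F$-related to $q-1$ other elements of $P$. Put
\[
\phi(\bar x)=\exists y\,\Big(X(y)\wedge\bigwedge_{i\in[k]}\neg\delta(x_i,y)\Big).
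\]

Let $Q$ be a disjoint union of hypercubes of the same, sufficiently large, dimension, in which some vertices are declared \emph{special}. Replace every vertex by a \emph{fibre} of $q$ elements outside $P$ and $q-1$ elements in $P$, and give each special fibre one more element in $P$. The relation $F$ joins elements of the same fibre, and $E$ joins elements of adjacent fibres. We place the free variables outside $P$, in non-special fibres, and identify them with vertices of $Q$. Then $\phi$ says that some special vertex has distance greater than $m$ from all of them. It suffices to find tuples $\bar a,\bar a'$ in \emph{one} such structure that differ on $\phi$ but agree on the local formulas.

For the first assertion, take two cubes and a single special vertex. Put all of $\bar a$ on one vertex at distance $m$ from it, and all of $\bar a'$ on one vertex of the other cube. For $r<m$ the $r$-neighbourhoods are isomorphic. Hence $r\ge m$, which also settles the second assertion for $k\le4$.

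Now let $n=\lceil k/2\rceil\ge3$ and $r=(n-1)m-1$. Take cubes $Q_0$ and $Q_0^*$ with one special vertex each. For $u\in[n-1]$, take a cube $Q_u$ with two special vertices at distance $2um$. We divide $2n-1$ variables into groups: group $1$ is a single variable, and groups $2,\dots,n$ are pairs. A remaining variable repeats another one.
\begin{itemize}
\item In $\bar a$, each group $u<n$ lies on a shortest path between the special vertices of $Q_u$, at distance $m$ from its ends. Group $n$ has one vertex in $Q_0$ and one in $Q_0^*$, each at distance $m$ from the special vertex.
\item In $\bar a'$, group $1$ lies in $Q_0$ at distance $m$ from the special vertex. Each group $u\ge2$ arises from the two special vertices of $Q_{u-1}$ by flipping, in both, the same $m$ coordinates on which they agree.
\end{itemize}
Then $\phi$ fails at $\bar a$, and it holds at $\bar a'$ because of $Q_0^*$.

The following is true for both tuples. The special vertices in the cube of group $1$ have distance $m$ from it. For $2\le u<n$, group $u$ is a pair at distance $\gamma=2(u-1)m$, and the special vertices of its cube have the distance vectors $(m,\gamma+m)$ and $(\gamma+m,m)$ to it. The $r$-neighbourhoods of the two vertices of group $n$ are disjoint and non-adjacent, and each contains one special vertex, at distance $m$ from its centre. As the dimension is large, all these distance vectors are also realised by non-special vertices.

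Triples of hypercube vertices with the same pairwise distances are related by an automorphism. Therefore, for every vertex $v$ in either of the subgraphs of $Q$ induced on $N_r(\bar a)$ and $N_r(\bar a')$, there is an isomorphism between these subgraphs that maps $\bar a$ to $\bar a'$ and matches $v$ with a vertex that is special if and only if $v$ is.

In the $q$-round Ehrenfeucht--Fra\"{\i}ss\'e game on the two neighbourhoods, Duplicator fixes such an isomorphism for the fibre of the first move. She always answers in the matching fibre, respecting equality and $P$. This is possible because every other fibre receives at most $q-1$ moves. All distances are preserved, so no $r$-local $\FOp$ formula of rank at most $q$ separates the tuples. The radius must thus be at least $(n-1)m\ge km/4$.
\end{proof}

\section{First-Order Logic on Weighted Structures}\label{sec:logic}

We recall $\ngFOW$ from~\cite{BGLS}. Besides a signature, fix finitely many \emph{weight symbols} $\w$, each with an arity and a \emph{range}, which is an abelian group or a ring. Also fix a collection of predicates on the ranges. A \emph{weighted structure} interprets $\w$ by a function from tuples to its range. A tuple of non-zero weight must be constant or have all its entries in one tuple of a relation.

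The atoms of $\ngFOW$ are those of $\FOp$, the \emph{weight atoms} $(s=\w(\bar y))$, and the atoms
\[
\mathsf P(t_1,\dots,t_m)\wedge\bigwedge\nolimits_y\dist(x,y)\le e .
\]
Here $\mathsf P$ is a predicate, the terms $t_i$ are built from constants and expressions $\w(\bar y)$, and $y$ ranges over their variables other than $x$. The variables in $\w(\bar y)$ are always distinct. Formulas are built by Boolean connectives, existential quantification, and \emph{aggregation} $(s=\sum\w(\bar z).\psi)$ for symbols $\w$ of finite range. The last formula states that $\w(D)=s$, where $D$ is the set of tuples satisfying $\psi$ and $\w(D)$ is their total weight. An aggregation counts as one quantifier. Modulo-counting quantifiers are aggregations of constant unary weights.

In this logic, a Gaifman normal form may also contain \emph{local aggregation sentences} $(s=\sum\w(\bar z).\lambda)$ with $\lambda(\bar z)$ local. These $\lambda$ count towards the inner quantifier rank and the radius.

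Call a tuple $\bar b$ \emph{small} if all its entries lie in $N_1(b_1)$. We use the following immediate consequences of the definitions, for $d\ge1$.
\begin{enumerate}[label=(F\arabic*)]
\item An atom $\alpha$ with $\md(\alpha)\le d$ is $d$-local. It has a \emph{default value}, independent of the structure, which it takes if two of its variables have distance greater than $2d$, or if its variables split into two non-empty parts at distance greater than $d$.
\item The sum $\w(D)$ is additive over disjoint sets, and it is $0$ if $D$ contains no small tuple.
\end{enumerate}
The default value is \emph{true} for $(0=\w(\bar y))$ and \emph{false} otherwise. An aggregation over a weight of arity $0$ is a Boolean combination of its body and an atom, so we assume that none occurs.

\section{A Rank-Preserving Gaifman Normal Form of Nearly Optimal Radius}\label{sec:main}

\begin{theorem}\label{thm:main}
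There is an absolute constant $C$ such that the following holds. Let $q,d\ge1$, and let $\phi$ be an $\ngFOW$ formula with $k$ free variables, $\qr(\phi)\le q$, and $\md(\phi)\le d$. Then $\phi$ is equivalent to a formula $\phi'$ in Gaifman normal form with the same free variables, outer quantifier rank at most $q$, inner quantifier rank at most $q-1$, width at most $k+q$, and radius at most
\[
C\,(k+1)\,q^6\,2^q\,d .
\]
The formula $\phi'$ can be computed from $\phi,q,d$.
\end{theorem}

We prove a refined version that names the formulas from which $\phi'$ is built. Let $\bar x$ list the free variables of $\phi$. Let $\At$ consist of the atoms of $\phi$ and all their injective renamings.

A \emph{guarded quantifier} with \emph{guard} $v$ and \emph{bound} $e$ has one of the forms
\[
\exists z\,(\dist(v,z)\le e\wedge\psi),\qquad \Big(s=\sum\w(\bar z).(\dist(v,z_1)\le e\wedge\psi)\Big),
\]
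where $v$ is not among the quantified variables. Suppose that all quantifiers of a formula $\chi$ are guarded. Give its free variables \emph{offset} $0$, and give the variables bound as above the offset of $v$ plus $e+1$. The \emph{radius} of $\chi$ is the largest offset plus $\max\{\md(\chi),1\}$. By (F2), a variable only needs to range over elements within its offset from the free variables. So a formula of radius $r$ is $r$-local.

Put $G=\lceil\log q\rceil$ and, for $j\in\NN$,
\[
R_{j,0}=2^j(2d+2),\qquad R_{j,g}=32^g\,q\,R_{j,0}\quad(g\in[G]),\qquad H_j=12R_{j,G}.
\]
These numbers double with $j$, and $H_j=O(q^62^jd)$. For a finite non-empty set $V$ of variables disjoint from $\bar x$, let $\LL_j(V)$ consist of the Boolean combinations of
\begin{enumerate}[label=(\roman*)]
\item atoms of $\At$ whose variables lie in $V$ or $\bar x$;
\item distance atoms with both variables in $V$ and bound at most $H_j$;
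\item if $j\ge1$, formulas of $\LL_{j-1}(V)$, and guarded quantifications of formulas of $\LL_{j-1}(V\cup\bar z)$ with guard in $V$ and bound at most $H_{j-1}$.
\end{enumerate}
We call $\bar x$ the \emph{parameters}; they are not used as guards here. Formulas of $\LL_j(V)$ have rank at most $j$, offsets at most $2H_j$, and radius at most $3H_j$.

For $j<q$, let $W_j=c\,(k+1)(q-j)^cH_j$, where $c$ is an absolute constant determined in Section~\ref{sec:counting}. Let $\KK_{j,m}$ consist of the formulas built from the sets $\LL_j(V)$ and from distance atoms with bound at most $W_j$, using Boolean connectives and at most $m$ nested guarded quantifiers with bound at most $W_j$. Let $\Phi$ contain, for every $j<q$,
\begin{itemize}
\item the formulas of $\KK_{j,q-j}$ whose free variables lie in $\bar x$;
\item the sentences~\eqref{eq:basic} with $\ell\le k+q$ and $r\le W_j$, where $\lambda(y)\in\KK_{j,q-j-1}$ has no parameters and has radius at most $r$;
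\item the local aggregation sentences with $\lambda\in\LL_j(\bar z)$ without parameters.
\end{itemize}
For a fixed set of free variables, each of these sets is finite and computable up to propositional equivalence and renaming of bound variables. We tacitly work with representatives. A \emph{pointed structure} is a pair $(\A,\bar c)$ where $\bar c$ interprets $\bar x$.

\begin{theorem}\label{thm:refined}
Pointed structures that agree on $\Phi$ also agree on $\phi$.
\end{theorem}

The proof has two parts. The following lemma says that $\Phi$ determines scattering numbers even at scales below the locality radius, and relative to the parameters. We write $\psi^\A$ for the set defined by $\psi$ in $(\A,\bar c)$.

\begin{lemma}\label{lem:counting}
Let $(\A,\bar c)$ and $(\A',\bar c')$ agree on $\Phi$, and let $j<q$.
\begin{enumerate}[label=(\alph*)]
\item For all $\tau\in\LL_j(y)$ and $t\le H_j$, we have $\min\{\nu_t(\tau^\A),q-j\}=\min\{\nu_t(\tau^{\A'}),q-j\}$.
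\item For all $\psi\in\LL_j(\bar z)$ and all $\w$ of finite range and arity $|\bar z|$, we have $\w(\psi^\A)=\w(\psi^{\A'})$.
\end{enumerate}
\end{lemma}

We prove it in Section~\ref{sec:counting}, after deriving Theorem~\ref{thm:refined} from it.

\subsection{Radii That Depend on Types}

Fix a pointed structure. The \emph{type} $\tp_j(\bar a)$ of a non-empty tuple is the set of $\LL_j$ formulas it satisfies. It is expressed by a single such formula, and it determines the types of lower level and the types of subtuples. Let $[y]_j$ be the set of elements with the same type as $y$ at level $j$. Let $\Sp_j(y)$ be the set of finite distances between elements of $[y]_j$, including $0$.

For $j<q$ we define numbers $r_j(y),t_j(y)$ and a relation $\sim_j$ by recursion:
\begin{itemize}
\item $r_0(y)=2d+2$;
\item $a\sim_j y$ if $\dist(a,y)\le\min\{r_j(a),r_j(y)\}$, in which case we say that $a$ \emph{touches} $y$ at level $j$;
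\item $t_j(y)$ is the least $t\in\NN$ such that $\min\{\nu_s([y]_j),q-j\}$ has the same value for $s=t$ and $s=t+4r_j(y)$;
\item finally,
\begin{equation}\label{eq:rec}
r_{j+1}(a)=\max\{\dist(a,y)+t_j(y)+r_j(y): a\sim_j y\}.
\end{equation}
\end{itemize}
Taking $y=a$ shows $r_{j+1}(a)\ge r_j(a)$. The recursion is tailored to the back-and-forth argument below. The point is that it grows slowly.

For $0\le g\le G$, call $y$ \emph{$(j,g)$-frequent} if $\nu_{12R_{j,g}}([y]_j)\ge2^{G-g}$. Every element is $(j,G)$-frequent. For $0\le i\le g$, call $y$ \emph{$(j,g,i)$-spread} if $\Sp_j(y)$ contains $2^i$ numbers that are at most $5R_{j,g}$ and differ pairwise by more than $7R_{j,g-i}$. Every element is $(j,g,0)$-spread.

\begin{lemma}\label{lem:replicate}
Let $j\ge1$, and let $y$ be $(j,g)$-frequent and $(j,g,i)$-spread. Then every $z$ with $\dist(y,z)\le R_{j-1,g-i}$ is $(j-1,g-i)$-frequent.
\end{lemma}

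\begin{proof}
Put $R=R_{j-1,g-i}$. Let $\Delta$ be the set of the $2^i$ numbers, with $\Delta=\{0\}$ if $i=0$. Every element of $[y]_j$ has an element of $[z]_{j-1}$ within distance $R$. For $\delta\in\Delta$, take $y_1,y_2\in[y]_j$ at distance $\delta$. The element of $[z]_{j-1}$ near $y_2$ has distance between $\delta-R$ and $\delta+R$ from $y_1$. Since $\delta+R\le H_{j-1}$, the existence of such an element is part of $\tp_j(y_1)$. So \emph{every} member of $[y]_j$ has an element of $[z]_{j-1}$ at such a distance.

Choose one for each $\delta\in\Delta$ and each member of a $12R_{j,g}$-scattered set of $2^{G-g}$ elements of $[y]_j$. Two elements chosen for the same member have distance greater than $14R-2R=12R$. Two elements chosen for different members have distance greater than $12R_{j,g}-2(\max\Delta+R)$. This is $22R$ if $i=0$, and it is at least $2R_{j,g}-2R>12R$ if $i\ge1$. We have found $2^{G-g+i}$ elements of $[z]_{j-1}$ that are $12R$-scattered.
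\end{proof}

\begin{lemma}\label{lem:radius}
Let $j<q$, and let $y$ be $(j,g)$-frequent.
\begin{enumerate}[label=(\alph*)]
\item $r_j(y)+t_j(y)\le R_{j,g}$.
\item If $g\ge1$ and $\delta\in\Sp_j(y)$ with $\delta\le R_{j,g}/2$, then $r_j(y)+\delta\le R_{j,g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, and write $r=r_j(y)$ and $t=t_j(y)$. Suppose that $j\ge1$ and that $y$ is $(j,g,i)$-spread. By Lemma~\ref{lem:replicate}, $y$ is $(j-1,g-i)$-frequent, so $r_{j-1}(y)\le R_{j-1,g-i}$. By the same lemma, all $z\sim_{j-1}y$ are $(j-1,g-i)$-frequent. Now \eqref{eq:rec} and the induction hypothesis give
\begin{equation}\label{eq:step}
r\le r_{j-1}(y)+R_{j-1,g-i}\le R_{j,g-i}.
\end{equation}
The bound $r\le R_{j,g-i}$ is trivial for $j=0$. Taking $i=0$ yields $r\le R_{j,g}$. Let $e\le g$ be least with $r\le R_{j,e}$. If $e\ge1$, then $j\ge1$, and \eqref{eq:step} shows that
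\begin{equation}\label{eq:notspread}
y\text{ is not }(j,g,g-e+1)\text{-spread.}
\end{equation}
In particular, if $e=g\ge1$, then by considering the set $\{0,\delta\}$ we obtain
\begin{equation}\label{eq:gap}
\delta\le7R_{j,g-1}\le R_{j,g}/4\qquad\text{for all }\delta\in\Sp_j(y)\text{ with }\delta\le5R_{j,g}.
\end{equation}

We first prove (b). If $e<g$, then $r\le R_{j,g}/2$ and we are done. If $e=g$, then $\delta\le R_{j-1,g}/2$ by \eqref{eq:gap}. Also, $\delta\in\Sp_{j-1}(y)$, and $y$ is $(j-1,g)$-frequent. Hence $r_{j-1}(y)+\delta\le R_{j-1,g}$ by induction. The first inequality of \eqref{eq:step}, with $i=0$, gives $r+\delta\le R_{j,g}$.

For (a), note that $t\le s$ whenever $\Sp_j(y)$ does not meet the interval $(s,s+4r]$.

\emph{Case 1: $g=0$.} Then $\nu_{4r}([y]_j)\ge2^G\ge q$, so $t=0$.

\emph{Case 2: $e=0<g$.} At $s=0,4r,\dots,4qr$, the non-increasing function $\min\{\nu_s([y]_j),q-j\}$ takes values in $[q]$. Two consecutive values agree, so $r+t\le4qr\le R_{j,1}$.

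\emph{Case 3: $1\le e=g$.} Let $\delta$ be the largest element of $\Sp_j(y)$ that is at most $5R_{j,g}$. By \eqref{eq:gap}, $\delta+4r\le5R_{j,g}$, so $t\le\delta$. Now apply (b).

\emph{Case 4: $1\le e<g$.} Put $i=g-e+1$ and $R=R_{j,e}$. Then $8\cdot2^iR\le32^{g-e}R=R_{j,g}$. If $\Sp_j(y)$ met all the intervals $(8uR,8uR+4R]$ for $0\le u<2^i$, it would contain $2^i$ numbers that are at most $R_{j,g}$ and differ pairwise by more than $4R\ge7R_{j,e-1}$. This contradicts \eqref{eq:notspread}. So $t\le8(2^i-1)R$, and $r+t\le R_{j,g}$.
\end{proof}

Taking $g=G$, we obtain $r_j(y)+t_j(y)\le H_j/12$ for all $y$.

\subsection{The Back-and-Forth Argument}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Fix a class of pointed structures that agree on $\Phi$. Throughout this class, $r_j(y)$ and $t_j(y)$ depend only on $\tp_j(y)$, and $\tp_j(a,y)$ determines whether $a\sim_j y$. This follows by induction on $j$. Indeed, all scales needed to find $t_j(y)$ are at most $H_j$, so Lemma~\ref{lem:counting}(a) applies to them. Moreover, $\tp_{j+1}(a)$ determines the types $\tp_j(a,y)$ for $y\in N_{H_j}(a)$.

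Let $(\A,\bar c)$ and $(\A',\bar c')$ be members of the class, possibly equal. A \emph{$j$-position} consists of tuples $\bar a$ in $\A$ and $\bar a'$ in $\A'$ of the same length, a partition of their indices into \emph{blocks}, and a set of at most $q-j$ indices, whose entries we call \emph{anchors}. We require:
\begin{enumerate}[label=(P\arabic*)]
\item $\tp_j(\bar a_B)=\tp_j(\bar a'_B)$ for every block $B$, where $\bar a_B$ is the subtuple indexed by $B$;
\item every entry has distance at most $1$ from an anchor of its block;
\item in neither structure do anchors of different blocks touch at level $j$.
\end{enumerate}
The empty tuples form a $q$-position. It thus suffices to show, by induction on $j$, that in a $j$-position the tuples $\bar c\bar a$ and $\bar c'\bar a'$ satisfy the same formulas of rank at most $j$ with atoms from $\At$.

Consider an atom. If it has only parameters as variables, it belongs to $\Phi$. If its other variables lie in one block, we use (P1). Otherwise, by (P2), (P3), and $r_j\ge2d+2$, two of its variables have distance greater than $2d$ in both structures, and we use (F1). Boolean connectives are trivial.

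For the quantifiers, consider a $(j+1)$-position. An element is \emph{attached} to a block if it touches an anchor of that block at level $j$. No element $b$ is attached to two blocks. For if $a\sim_j b\sim_j e$, then $\dist(a,e)\le\dist(a,b)+r_j(b)\le r_{j+1}(a)$ by \eqref{eq:rec}, and symmetrically for $e$, so $a\sim_{j+1}e$.

Define the \emph{class} of a small tuple $\bar b$ to be $(B,\tp_j(\bar a_B\bar b))$ if $b_1$ is attached to $B$, and $(\emptyset,\tp_j(\bar b))$ if $b_1$ is unattached. Classes in $\A'$ are defined in the same way. Suppose that $\bar b$ and $\bar b'$ have the same class. Add them to $B$, or as a new block, respectively, with their first entries as a new anchor. The result is a $j$-position. We can apply this to the pair $\A,\A'$ and also to each structure paired with itself. By induction, a formula of rank at most $j$ therefore has a constant truth value on each class, across both structures.

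For aggregation, it remains to see that every class has the same weight in both structures. A class $(B,\theta)$ is defined by an $\LL_j$ formula that places $b_1$ within distance $H_j$ of a fixed anchor of $B$. So its weight is given by $\tp_{j+1}(\bar a_B)$. The weight of a class $(\emptyset,\theta)$ is the weight of all tuples of type $\theta$, minus the weights of some classes of the first kind. Lemma~\ref{lem:counting}(b) completes this case.

For existential quantification, we need that the same classes of single elements occur in both structures. For classes $(B,\theta)$ this again follows from (P1). For the others, by symmetry, the next claim suffices.

\begin{claim}
If a type $\tau$ of level $j$ has an unattached realisation $b$ in $\A$, then it has one in $\A'$.
\end{claim}
\begin{claimproof}
Suppose not, and put $r=r_j(b)$ and $t=t_j(b)$. Let $\{y'_1,\dots,y'_\ell\}$ be a largest $(t+4r)$-scattered subset of $\tau^{\A'}$. Each $y'_u$ touches an anchor $a'_u$ at level $j$. These anchors have pairwise distance greater than $t+2r$, so $\ell<q-j$. By the definition of $t$ and Lemma~\ref{lem:counting}(a), we have $\nu_t(\tau^\A)=\ell$. By (P1), there are $y_u\in\tau^\A$ with $a_u\sim_j y_u$. We reach a contradiction by showing that $y_1,\dots,y_\ell,b$ have pairwise distance greater than $t$.

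Suppose $\dist(y_u,y_v)\le t$ with $u\ne v$. Then $\dist(a_u,a_v)\le\dist(a_u,y_u)+t+r\le r_{j+1}(a_u)$, and symmetrically for $a_v$. By (P3), $a_u$ and $a_v$ lie in the same block. Then (P1) gives $\dist(a'_u,a'_v)\le t+2r$, which is false.

Suppose $\dist(y_u,b)\le t$, and let $B$ be the block of $a_u$. By (P1), there is a $b'$ with $\tp_j(\bar a'_Bb')=\tp_j(\bar a_Bb)$. It realises $\tau$ and is not attached to $B$. Hence it touches an anchor $e'$ of another block, and
\[
\dist(a'_u,e')\le\dist(a_u,y_u)+t+\dist(b',e').
\]
The first and the last summand are at most $r$. By \eqref{eq:rec}, the sum is at most $r_{j+1}(a_u)=r_{j+1}(a'_u)$ and at most $r_{j+1}(e')$. This contradicts (P3).
\end{claimproof}
This completes the induction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:counting}}\label{sec:counting}

Put $h=q-j$ and $\varrho=3H_j$. For $\psi\in\LL_j(\bar z)$, define a formula $\psi^\infty$ without parameters as follows. Replace each atom that has only parameters as variables by its truth value at $\bar c$, which is also its value at $\bar c'$. Replace each atom that has both a parameter and another variable by its default value. By (F1) and the bound on the offsets, $\psi$ and $\psi^\infty$ agree on all small tuples $\bar b$ with $b_1\notin N_\varrho(\bar c)$, and likewise in $\A'$.

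This gives (b). The total weight of $\psi^\infty$ is fixed by local aggregation sentences. For both $\psi$ and $\psi^\infty$, the weight of the tuples with $b_1\in N_\varrho(\bar c)$ is fixed by formulas of $\KK_{j,1}$, after splitting the tuples according to the first parameter within distance $\varrho$.

For (a), let $Y=\tau^\A$ and $Y'=\tau^{\A'}$. Assume for a contradiction that $\nu_t(Y)<h$ and $\nu_t(Y)<\nu_t(Y')$. Let $\xi=\tau^\infty$, and set
\[
\Delta=8(k+h)\varrho,\qquad D=6h^4\Delta,\qquad R=2D(2h)^{16},\qquad W=20R .
\]
All bounds in the formulas below are at most $3hW$. We choose the constant $c$ so that $3hW\le W_j$.

\paragraph{Step 1: Removing the parameters.}
The set $Y$ is covered by fewer than $h$ balls of radius $t$. So there is an $R_0$ with $\varrho\le R_0\le\varrho+(h-1)(W+2t)$ such that no element of $Y$ has its distance from $\bar c$ in $(R_0,R_0+W]$. By $\Phi$, the same holds for $Y'$ and $\bar c'$. Let
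\[
Z=Y\setminus N_{R_0}(\bar c)=\xi^\A\setminus N_{R_0}(\bar c),
\]
and define $Z'$ analogously. Note that $Z$ has distance greater than $W$ from the rest of $\xi^\A$, and similarly for $Z'$.

Let $\bar b$ list a largest $t$-scattered subset of $Y\setminus Z$, and put $h'=h-|\bar b|\ge1$. By $\Phi$, there is a $\bar b'$ such that $\bar c\bar b$ and $\bar c'\bar b'$ satisfy the same formulas of $\KK_{j,h'}$. It lists a largest $t$-scattered subset of $Y'\setminus Z'$, since a subset of size $|\bar b|+1\le h$ would be detected by $\Phi$. Consequently,
\begin{equation}\label{eq:far}
\nu_t(Z)<h'\qquad\text{and}\qquad\nu_t(Z)<\nu_t(Z').
\end{equation}
Moreover, $\xi^\A\setminus Z\subseteq N_\varrho(\bar c\bar b)$ and $\xi^{\A'}\setminus Z'\subseteq N_\varrho(\bar c'\bar b')$.

\begin{claim}\label{cl:far}
Let $\lambda(y)\in\KK_{j,h'-1}$ have no parameters, imply $\xi(y)$, and have radius at most $s/2$, where $s$ is even and $2\varrho\le s\le W-\Delta$. Then $\nu_{s^*}(\lambda^\A\cap Z)=\nu_{s^*}(\lambda^{\A'}\cap Z')$ for some $s^*\in[s,s+\Delta]$.
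\end{claim}
\begin{claimproof}
Let $I=\lambda^\A\setminus Z$ and $I'=\lambda^{\A'}\setminus Z'$. An entry of $\bar c\bar b$ is within distance $\varrho$ of $I$ if and only if the corresponding entry of $\bar c'\bar b'$ is within distance $\varrho$ of $I'$. The two tuples also have the same pairwise distances up to $W_j$. Passing from elements to nearby entries and back gives $\nu_{u+4\varrho}(I)\le\nu_u(I')$ and $\nu_{u+4\varrho}(I')\le\nu_u(I)$ for all $u\le W$.

As $\nu_s(I)\le k+|\bar b|<k+h$, the function $\nu_u(I)$ has the same value at two consecutive ones of the points $s,s+8\varrho,\dots,s+\Delta$. Their midpoint $s^*$ is even and satisfies $\nu_{s^*}(I)=\nu_{s^*}(I')$. Next,
\[
\nu_{s^*}(\lambda^\A)=\nu_{s^*}(I)+\nu_{s^*}(\lambda^\A\cap Z)<k+h .
\]
The basic local sentences in $\Phi$ therefore give $\nu_{s^*}(\lambda^\A)=\nu_{s^*}(\lambda^{\A'})$. The left equation also holds in $\A'$, and the claim follows by subtraction.
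\end{claimproof}

\paragraph{Step 2: Passing to finite sets.}
Let $\lambda(y)$ say that $y$ and $h'-1$ elements of $N_{2R}(y)$ satisfy $\xi$ and have pairwise distance greater than $t$. Its radius is at most $5R$. By \eqref{eq:far} it holds nowhere in $Z$, so by Claim~\ref{cl:far} it holds nowhere in $Z'$. Hence
\begin{equation}\label{eq:few}
\text{every ball of radius $R$ contains fewer than $h'$ $t$-scattered elements of $Z$ or of $Z'$.}
\end{equation}
Claim~\ref{cl:far} for $\xi$ and $s=2\varrho$ shows that $Z'$ is covered by fewer than $h$ balls of radius $R$. Thus $\nu_t(Z')\le(h-1)^2$.

We now work in the disjoint union of the two structures. Let $S\subseteq Z$ and $S'\subseteq Z'$ be largest $t$-scattered subsets, and let $S_0=S\cup S'$. Then $|S_0|\le h^2$. We shall prove $|S|=|S'|$, contradicting \eqref{eq:far}.

Call $s\ge t$ \emph{clean} if no two elements of $Z\cup Z'$ have their distance in $(s,s+\Delta]$. Every finite distance in $Z\cup Z'$ is within $2t$ of a distance in $S_0$. So at most $h^4(\Delta+4t)\le2h^4\Delta$ integers $s\ge t$ are not clean. With $U=\lceil\log h\rceil$, we can therefore choose clean even numbers $s_0,\dots,s_{4U}$ such that
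\[
D\le s_0\le2D,\qquad 8s_i\le s_{i+1}\le16s_i .
\]
All of them are at most $R$.

A \emph{piece} is a connected component of $Z\cup Z'$ under the relation $\dist\le t$. Since $s_i$ is clean and $t\le\Delta$, whether $\dist(y,z)\le s_i$ depends only on the pieces of $y$ and $z$. Each piece $P$ contains exactly $\nu_t(P)$ elements of $S_0$.

The \emph{$i$-view} of $y\in Z\cup Z'$ is the isomorphism type of the following structure. Its universe is $S_0\cap N_{s_i}(y)$. For every $l\le4U$, it has the binary relation $\dist(z,z')\le s_l$ and the unary relation $\dist(y,z)\le s_l$. The view depends only on the piece of $y$. A set $T\subseteq S_0$ is \emph{$i$-definable} if membership in $T$ depends only on the $i$-view. Such a set is also $l$-definable for all $l\ge i$.

\begin{claim}\label{cl:view}
If $T$ is $i$-definable and $i<l\le4U$, then $\nu_{s_l}(T\cap S)=\nu_{s_l}(T\cap S')$.
\end{claim}
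\begin{claimproof}
The \emph{profile} of $y$ is the set of distance matrices of all tuples $(y,z_1,\dots,z_m)$, where $m<h'$ and the $z_u$ form a $t$-scattered set of elements of $N_{s_i}(y)$ satisfying $\xi$. Each profile is described by a formula of $\KK_{j,h'-1}$ of radius at most $4s_i$.

For $y\in Z\cup Z'$, the profile determines the $i$-view. Indeed, the elements of $N_{s_i}(y)$ that satisfy $\xi$ form a union of pieces. By \eqref{eq:few}, a longest tuple $\bar z$ in the profile is a largest $t$-scattered subset of this union. It has as many elements in each of these pieces as $S_0$ has, so the view can be read off its distance matrix.

Hence some $\lambda$ of radius at most $4s_i\le s_l/2$ defines, within $Z\cup Z'$, the union of the pieces that meet $T$. Apply Claim~\ref{cl:far} with $s=s_l$. As $s_l$ is clean, we may replace $s^*$ by $s_l$. We may then replace the union of pieces by $T$.
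\end{claimproof}

\paragraph{Step 3: Counting.}
The next claim, for $u=0$, $T=S_0$, and $s=t$, yields $|S|=|S'|$ and finishes the proof of Lemma~\ref{lem:counting}.

\begin{claim}
Let $0\le u\le U$. Let $T$ be $4u$-definable, with $|S_0\cap N_{s_{4u}}(y)|\ge2^u$ for all $y\in T$. Then $\nu_s(T\cap S)=\nu_s(T\cap S')$ for all $s\in\{t,s_0,\dots,s_{4U}\}$.
\end{claim}
\begin{claimproof}
We use downward induction on $u$. For $u=U$, the set $T$ is empty by \eqref{eq:few}. Let $u<U$, and put $\rho=s_{4u}$, $\alpha=s_{4u+1}$, and $\beta=s_{4u+3}$. By Claim~\ref{cl:view}, we may assume $s\le\rho$.

An \emph{island} is a non-empty subset of $T$ of diameter at most $\alpha$ that has distance greater than $\beta$ from the rest of $T$. The island containing $y$, if there is one, is $T\cap N_\alpha(y)$. Let $M$ be the set of elements of $T$ that lie in no island. Since $\alpha+\beta+\rho\le s_{4u+4}$, this set is $(4u+4)$-definable. For $y\in M$, the set $T\cap N_{\alpha+\beta}(y)$ has diameter greater than $\alpha$, for otherwise it would be an island. It thus contains two elements with disjoint $\rho$-neighbourhoods, and $|S_0\cap N_{s_{4u+4}}(y)|\ge2^{u+1}$. So the induction hypothesis applies to all $(4u+4)$-definable subsets of $M$.

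For $m\ge1$, let $T_m=\{y\in T:\nu_s(T\cap N_\alpha(y))\ge m\}$. This set is $(4u+2)$-definable; for $s=t$, note that $\nu_t$ is the cardinality on subsets of $S_0$. Let $n_m$ be the number of islands $J\subseteq S$ with $\nu_s(J)\ge m$. Then
\[
\nu_\beta(T_m\cap S)=n_m+\nu_\beta(T_m\cap M\cap S),\qquad
\nu_s(T\cap S)=\sum_{m\ge1}n_m+\nu_s(M\cap S).
\]
The same equations hold for $S'$, with numbers $n'_m$. The first equation, Claim~\ref{cl:view}, and the induction hypothesis give $n_m=n'_m$. The second equation and the induction hypothesis then give the claim.
\end{claimproof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:effective}

By Theorem~\ref{thm:refined}, $\phi$ is equivalent to the disjunction of the complete descriptions, in terms of $\Phi$, of its pointed models. Conjuncts $x_i=x_i$ restore any missing free variables. The bounds on the ranks and the width hold by the definition of $\Phi$. With $h=q-j$, the formulas and sentences contributed by level $j$ have radius
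\[
O(hW_j)=O\big((k+1)\,h^{c+1}2^{-h}H_q\big)=O\big((k+1)\,q^6\,2^q\,d\big),
\]
because $h^{c+1}2^{-h}$ is bounded.

To compute the disjunction, we use the completeness theorem, as was done in~\cite{GS}. Regard each non-first-order atom of $\phi$ and each aggregation formula as a new relation symbol applied to its free variables. The new symbols do not contribute to distances. Let $\Theta$ be the recursive first-order theory that states the default values in (F1), states that each definable set of tuples has exactly one weight, depending only on the set, and states (F2) for definable sets. Every weighted structure expands to a model of $\Theta$. The proof of Theorem~\ref{thm:refined} uses no other property of weights, and it does not use that structures are finite. So it applies to all models of $\Theta$. For each truth assignment to $\Phi$, the theory $\Theta$ together with this assignment therefore proves $\phi$ or proves $\neg\phi$. We search for such a proof, and we include the assignment if the first one found is a proof of $\phi$. \qed

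\section{Preserving the Bounds on the Distance Atoms}\label{sec:closed}

In this section, all weight symbols have arity at most $1$. Fix $k,d\ge1$ and put $\rho_j=(4k+2)^jd$. Let $\FF_0$ consist of the quantifier-free formulas $\psi$ with $\md(\psi)\le d$. Let $\FF_{j+1}$ consist of the Boolean combinations of formulas of $\FF_j$, distance atoms with bound at most $\rho_{j+1}$, and formulas
\[
\exists z\,\psi,\qquad\exists z\,(\dist(v,z)\le e\wedge\psi),\qquad\Big(s=\sum\w(z).\psi\Big),
\]
where $\psi\in\FF_j$ and $e\le\rho_{j+1}-\rho_j$. These are the classes of~\cite{BGLS}, except that the ratio of consecutive radii no longer grows with the number of \emph{bound} variables.

\begin{theorem}\label{thm:closed}
Let $q\ge1$, and let $\phi\in\FF_q$ have at most $k$ free variables. Then $\phi$ is equivalent to a formula in Gaifman normal form of radius at most $\rho_q$ and width at most $k+q$ whose local formulas belong to $\FF_q$. The formulas $\lambda$ in its sentences belong to $\FF_{q-1}$ and are $\rho_{q-1}$-local. The outer and inner quantifier ranks are at most $\qr(\phi)$ and $\qr(\phi)-1$, respectively, and the normal form can be computed.
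\end{theorem}

\begin{proof}
Let $\At$ consist of the injective renamings of the atoms $\alpha$ of $\phi$ with $\md(\alpha)\le d$. We only use that $\rho_0\ge d$ and $\rho_{j+1}=(4k+2)\rho_j$. After dropping an initial segment of the sequence $(\rho_j)$, we may thus assume $q=\qr(\phi)$. The case $\qr(\phi)=0$ is trivial.

Let $\DD_j\subseteq\FF_j$ consist of the Boolean combinations of atoms of $\At$, distance atoms with bound at most $\rho_j$ and, for $j\ge1$, formulas of $\DD_{j-1}$ and their guarded quantifications. The bound is at most $\rho_j-\rho_{j-1}$ for existential quantifiers and at most $\rho_{j-1}$ for aggregations. By induction, these formulas are $\rho_j$-local. In this proof, $\tp_j$ refers to $\DD_j$, and there are no parameters.

If $\bar u$ and $\bar v$ have distance greater than $\rho_j$, then $\tp_j(\bar u)$ and $\tp_j(\bar v)$ determine $\tp_j(\bar u\bar v)$. This is the Feferman--Vaught decomposition of~\cite{BGLS}. It follows by induction from (F1), because an element $z$ within distance $\rho_j-\rho_{j-1}$ of $\bar u$ has distance greater than $\rho_{j-1}$ from $\bar v$. For aggregations, one groups the elements $z$ by $\tp_{j-1}(\bar uz)$.

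Let $(\A,\bar c)$ and $(\A',\bar c')$ satisfy $\tp_q(\bar c)=\tp_q(\bar c')$. For all $j<q$ and $\lambda(y)\in\DD_j$, let them agree on the local aggregation sentences, and on the sentences~\eqref{eq:basic} with $\ell\le k+q$ and $\rho_j\le r\le(2k-1)\rho_j$. We show that they agree on $\phi$. The theorem then follows as in Section~\ref{sec:effective}.

Call sequences $\bar a,\bar a'$ of length $n\le q$ \emph{matched} if $\tp_{q-p}(\bar ca_1\dots a_p)=\tp_{q-p}(\bar c'a'_1\dots a'_p)$ for all $p\le n$. For $j<q$, consider the following statement.
\begin{enumerate}[label=$(\mathrm C_j)$]
\item If $\bar a,\bar a'$ are matched and have length less than $q-j$, and $\lambda(y)\in\DD_j$, then
\[
\lambda^\A\subseteq N_{\rho_j}(\bar c\bar a)\iff\lambda^{\A'}\subseteq N_{\rho_j}(\bar c'\bar a').
\]
\end{enumerate}
Given $(\mathrm C_j)$, matched sequences of length $q-j-1$ can be extended by any element on either side. An element within distance $\rho_{j+1}-\rho_j$ of the tuple is answered by a guarded quantifier, and any other one by $(\mathrm C_j)$ and the decomposition. For aggregations, group the elements $b\in N_{\rho_j}(\bar c\bar a)$ by $\tp_j(\bar c\bar ab)$ and the others by $\tp_j(b)$. As in the proof of Theorem~\ref{thm:refined}, corresponding groups have the same weight, and their members give matched extensions. So if all $(\mathrm C_j)$ hold, then by induction matched sequences of length $n$ agree on the formulas of $\FF_{q-n}$ over $\At$ and distance atoms. In particular, the two pointed structures agree on $\phi$.

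We prove $(\mathrm C_j)$ by downward induction on $j$. We may thus extend matched sequences up to length $q-j-1$. Put $r=\rho_j$, $X=\lambda^\A$, and $X'=\lambda^{\A'}$. Let $\cov(Y)$ be the least number of balls of radius $r$ that cover $Y$. Let $Y_p=X\setminus N_r(\bar ca_1\dots a_p)$, and define $Y'_p$ analogously. We show by induction on $p$ that
\begin{equation}\label{eq:cov}
\min\{\cov(Y_p),q-j-p\}=\min\{\cov(Y'_p),q-j-p\}.
\end{equation}
For $p=|\bar a|$, this implies $(\mathrm C_j)$.

\paragraph{Base case: $p=0$.}
Let $X\subseteq N_r(\bar c\bar e)$ with $m=|\bar e|<q-j$. By symmetry, it suffices to find $\bar e'$ of length $m$ with $X'\subseteq N_r(\bar c'\bar e')$.

Suppose first that some entry of $\bar e$ is within distance $4kr$ of another entry of $\bar c\bar e$. Make it the last entry, and let $\bar e'$ be matched with $\bar e$. Let $\bar u,\bar u'$ be $\bar c\bar e,\bar c'\bar e'$ without their last entries. Then $X\subseteq N_{(4k+1)r}(\bar u)$, so $X'\subseteq N_{\rho_{j+1}}(\bar u')$ by $(\mathrm C_{j+1})$. Since $\tp_{j+2}(\bar u)=\tp_{j+2}(\bar u')$, we even have $X'\subseteq N_{(4k+1)r}(\bar u')$. As $(4k+1)r=\rho_{j+1}-\rho_j$, the equality of $\tp_{j+1}(\bar c\bar e)$ and $\tp_{j+1}(\bar c'\bar e')$ now gives $X'\subseteq N_r(\bar c'\bar e')$.

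Otherwise, let $\bar e'$ be matched with $\bar e$, and assume that some $b'\in X'$ lies outside $N_r(\bar c'\bar e')$. By the types of level $j+1$, it lies outside $N_{(4k+1)r}(\bar c'\bar e')$. Let $P$ be the set of entries of $\bar c\bar e$ within distance $r$ of $X$. The corresponding entries in $\A'$ are within distance $r$ of $X'$ and have the same pairwise distances up to $4kr$. For $s\le4kr$, each entry of $\bar e$ in $P$ contributes exactly $1$ to $\nu_s(P)$. Since $|\bar c|\le k$, there is an $s\in\{0,4r,\dots,4(k-1)r\}$ with $\nu_s(P)=\nu_{s+4r}(P)$. Then
\[
\nu_{s+2r}(X)\le\nu_s(P)<k+q\qquad\text{and}\qquad\nu_{s+2r}(X')\ge\nu_{s+4r}(P)+1,
\]
where $b'$ supplies the additional element. This contradicts the agreement on basic local sentences.

\paragraph{Induction step: $p\ge1$.}
Put $m=q-j-p-1$, $b=a_p$, $b'=a'_p$, $Y=Y_{p-1}$, and $Y'=Y'_{p-1}$. If \eqref{eq:cov} fails, then without loss of generality $\cov(Y_p)\le m$ and $\cov(Y_p)<\cov(Y'_p)$. By induction, $\cov(Y')=\cov(Y)\le m+1$. It follows that removing $N_r(b)$ lowers $\cov(Y)$ by one, whereas removing $N_r(b')$ does not change $\cov(Y')$.

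Call a subset of $Y$ \emph{closed} if it has distance greater than $2r$ from the rest of $Y$, and likewise for $Y'$. The function $\cov$ is additive over a closed set and its complement. So the preceding statement about removal also holds for closed sets that contain $Y\cap N_r(b)$ or $Y'\cap N_r(b')$, respectively.

A \emph{chain} is a sequence in which every element is within distance $4r$ of an earlier one or of $b$ (in $\A'$, of $b'$). The tuples ending in $b$ and $b'$ have the same type of level $j+1+m$. Hence a chain of length $u\le m$ on one side has a counterpart on the other side such that the extended tuples have the same type of level $j+1+m-u$.

Let $J$ be the connected component of $Y$, under the relation $\dist\le2r$, that contains the non-empty set $Y\cap N_r(b)$. Put $u=\cov(J)-1\le m$. The centres of an optimal cover of $J\setminus N_r(b)$ can be ordered as a chain $\bar e$ of length $u$, and $J=Y\cap N_r(b\bar e)$. Let $\bar e'$ be a counterpart, and let $J'=Y'\cap N_r(b'\bar e')$.

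The set $J'$ is closed. If $u<m$, this is because types of level $j+2$ express closedness with two guarded quantifiers. If $u=m$, then $J=Y$, and the types of level $j+1$ give the stronger statement
\begin{equation}\label{eq:five}
Y'\cap N_{5r}(b'\bar e')=J'.
\end{equation}
In both cases, $\cov(J')=\cov(J'\setminus N_r(b'))\le u$.

Take an optimal cover of $J'$, and let the chain $\bar f'$ list those of its centres that are connected to $b'$ through centres by steps of length at most $4r$. The set $Y'\cap N_r(\bar f')$ is closed and contains $Y'\cap N_r(b')$. If $u=m$, then \eqref{eq:five} gives, in addition, $Y'\cap N_{3r}(\bar f')\subseteq N_r(\bar f')$. This inclusion implies closedness and is expressed at level $j+1$. So in both cases $\bar f'$ has a counterpart $\bar f$ for which $Y\cap N_r(\bar f)$ is closed and contains $Y\cap N_r(b)$. This set contains $J$, so $\cov(J)\le u$, a contradiction.
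\end{proof}

\section{Applications and Outlook}\label{sec:outlook}

An example in~\cite{BGLS} shows that without distance atoms the outer quantifier rank must sometimes increase. Eliminating the distance atoms from a normal form of radius~\eqref{eq:old} gives rank $O(q\log(k+q))$. Our construction shows that an additive logarithmic increase is enough.

\begin{corollary}\label{cor:fo}
Let $\phi$ be an $\FO$ formula with $k$ free variables and quantifier rank $q\ge1$, over a signature of maximum arity $\alpha$. Then $\phi$ is equivalent to an $\FO$ formula in Gaifman normal form of radius $O((k+1)q^62^q)$ and width at most $k+q$, whose outer and inner quantifier ranks are at most
\[
q+\log(k+1)+O(\log(q+1))+\alpha .
\]
The same holds for first-order logic with modulo-counting quantifiers.
\end{corollary}

\begin{proof}
Use the normal form of Section~\ref{sec:main} with $d=1$. For $e\ge1$, the atom $\dist(x,y)\le e$ is equivalent to an $\FO$ formula of rank at most $\lceil\log e\rceil+\alpha$. Every distance atom in a local formula or a formula $\lambda$ of $\Phi$ lies, for some $j$, below at most $q-j$ quantifiers and has bound at most $W_j\le(k+1)(q+1)^{O(1)}2^j$. Substituting gives the stated ranks. Aggregations of constant unary weights translate back into modulo-counting quantifiers.
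\end{proof}

Two questions remain open. The first is whether the radius in Theorem~\ref{thm:main} can be lowered to $O((k+1)2^qd)$, which would match Theorem~\ref{thm:lower} up to a constant factor. The factor $q^6$ arises because we regard a type as harmless only when it has about $q$ scattered realisations. Removing it seems to require a trade-off between quantifiers that cover such realisations and quantifiers that halve a distance. The second question is whether Theorem~\ref{thm:closed} extends to weights of higher arity.

\begin{thebibliography}{99}

\bibitem{BGLS}
S.~van Bergerem, M.~Grohe, C.~Lenz, and N.~Schweikardt.
A rank-preserving Gaifman normal form for first-order logic on weighted structures.
arXiv:2609.37337, 2026.

\bibitem{BS}
S.~van Bergerem and N.~Schweikardt.
Learning concepts described by weight aggregation logic.
In \emph{Proc.\ CSL}, 2021.

\bibitem{DT}
J.~Dreier and S.~Toru\'nczyk.
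A rank-preserving locality theorem.
arXiv:2606.23180, 2026.

\bibitem{Gaifman}
H.~Gaifman.
On local and non-local properties.
In \emph{Proceedings of the Herbrand Symposium, Logic Colloquium '81}, pages 105--135. North-Holland, 1982.

\bibitem{GKS}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{Journal of the ACM}, 64(3), 2017.

\bibitem{GS}
M.~Grohe and N.~Schweikardt.
A rank-preserving Gaifman normal form.
arXiv:2606.11993, 2026.

\bibitem{KL04}
H.~J. Keisler and W.~B. Lotfallah.
Shrinking games and local formulas.
\emph{Annals of Pure and Applied Logic}, 128, 2004.

\bibitem{KL05}
H.~J. Keisler and W.~B. Lotfallah.
A local normal form theorem for infinitary logic with unary quantifiers.
\emph{Mathematical Logic Quarterly}, 51, 2005.

\bibitem{KS}
D.~Kuske and N.~Schweikardt.
Gaifman normal forms for counting extensions of first-order logic.
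In \emph{Proc.\ ICALP}, 2018.

\bibitem{Libkin}
L.~Libkin.
Logics with counting and local properties.
\emph{ACM Transactions on Computational Logic}, 1(1), 2000.

\bibitem{LS}
S.~Lifsches and S.~Shelah.
Distorted sums of models.
arXiv:math/9606231, 1996.

\end{thebibliography}

\end{document}
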